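# A short proof of Orevkov's theorem on the commutator subgroup of the braid group

Claude

*Autonomous unpublished manuscript*

## Introduction

We write $\mathbf B_n$ for the braid group
$$
\big\langle\,\sigma_1,\dots,\sigma_{n-1}\ \big|\ \sigma_i\sigma_j=\sigma_j\sigma_i\ \ (|i-j|>1),\quad \sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j\ \ (|i-j|=1)\,\big\rangle
$$
and $\mathbf B'_n$ for its commutator subgroup. The following theorem of Orevkov [13] answers a question of Lin. We give a short proof which is the same for all $n\ge4$.

**Theorem 1.** *For $n\ge4$, every automorphism of $\mathbf B'_n$ extends to exactly one automorphism of $\mathbf B_n$. Equivalently, restriction gives an isomorphism $\operatorname{Aut}(\mathbf B_n)\cong\operatorname{Aut}(\mathbf B'_n)$.*

Let $\Delta^2=(\sigma_1\cdots\sigma_{n-1})^n$ be the full twist. By a theorem of Dyer and Grossman [3], $\operatorname{Aut}(\mathbf B_n)$ is the semidirect product of $\mathbf B_n/\langle\Delta^2\rangle$ and the group of order two generated by $\sigma_i\mapsto\sigma_i^{-1}$. Factoring out $\mathbf B'_n$ gives the first of two known corollaries.

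**Corollary 1** ([13]). *For $n\ge4$, the group $\operatorname{Out}(\mathbf B'_n)$ is dihedral of order $2n(n-1)$.*

The second one concerns the pure braid group $\mathbf P_n$. For $n\ge5$ it is an ingredient of the original proof of Theorem 1, whereas here it is a by-product.

**Corollary 2** ([11] for $n\ge5$, [13] for $n=4$). *For $n\ge4$, every automorphism of $\mathbf B'_n$ preserves $\mathbf P_n\cap\mathbf B'_n$.*

Several proofs of Theorem 1 are known, and all of them use Nielsen–Thurston theory. The original one also uses Lin's results [11], representations of symmetric groups, and the uniqueness of roots of braids up to conjugacy. It needs Garside theory for $n=5$ and a separate argument for $n=4$. For $n\ge7$, McLeay [12] deduced the theorem from the rigidity of certain graphs of subsurfaces. In the same range, Kordek and Margalit [9] classified all homomorphisms $\mathbf B'_n\to\mathbf B_n$ by means of totally symmetric sets, and Orevkov [14] completed this classification for smaller $n$. (We do not reprove these stronger results.) Finally, $\mathbf B'_n$ embeds with finite index in the mapping class group of a sphere with $n+1$ punctures. So one can also derive Theorem 1 from Ivanov's algebraic characterization of Dehn twists [8] and Korkmaz's computation of the automorphisms of the curve complex [10]; see [2].

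Our proof has two steps. In §2 we show that an automorphism $\varphi$ of $\mathbf B'_n$ permutes the stabilizers of curves. The reason is that, up to finite index, they are the maximal non-abelian subgroups with nontrivial center. This gives a permutation $s\mapsto s^*$ of the conjugates of $\sigma_1$. In §3 we show that
$$
\varphi(st^{-1})=(s^*)^{\varepsilon}(t^*)^{-\varepsilon}
$$
for all conjugates $s,t$ of $\sigma_1$, with a fixed sign $\varepsilon$. Each commutator $shs^{-1}h^{-1}$ has the form $st^{-1}$, so this formula says that $s\mapsto(s^*)^\varepsilon$ extends $\varphi$ to $\mathbf B_n=\mathbf B'_n\rtimes\langle s\rangle$.

The main saving is that, unlike the proofs above, we never construct a homeomorphism inducing $\varphi$. Nor do we determine a canonical reduction system or the rank of an abelian subgroup. No theorem on automorphisms of braid groups, mapping class groups or curve complexes enters the proof of Theorem 1. The standard facts on which it relies are stated in §1.

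Some of the ideas are borrowed. Letting an automorphism act on curves, and detecting twists by centers of centralizers, go back to Ivanov; see [8]. The non-commensurability of curve stabilizers is studied by Paris [15]. Twists corrected by central elements, and the image of $\sigma_1\sigma_3^{-1}$, are used in both [13] and [9]. The fact that $\sigma_1\sigma_3^{-1}$ is conjugate to its inverse is also exploited in [13].

## 1. Preliminaries

From now on $n\ge4$ and $G=\mathbf B'_n$. Thus $G$ is the kernel of the exponent sum $e:\mathbf B_n\to\mathbb Z$, $\sigma_i\mapsto1$.

### 1.1. Groups

The center of a group $K$ is denoted by $Z(K)$. Braid groups are torsion-free, and $Z(\mathbf B_n)=\langle\Delta^2\rangle$; see [4, Ch. 9]. Since $e(\Delta^2)=n(n-1)$, we have $G\cap Z(\mathbf B_n)=\{1\}$.

For subgroups $K,L$ of $G$, we write $K\preccurlyeq L$ if $K\cap L$ has finite index in $K$. This relation is transitive, and it is preserved by automorphisms of $G$.

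### 1.2. Curves and half-twists

We regard $\mathbf B_n$ as the mapping class group of a disk with punctures $1,\dots,n$. A *curve* is an isotopy class of simple closed curves enclosing $k$ punctures, where $2\le k\le n-1$. We call it a *$k$-curve* when $k$ matters. Braids act on curves on the left, and $\Delta^2$ acts trivially.

We write $a\perp b$ if the curves $a$ and $b$ have disjoint representatives; in particular, $a\perp a$. If $a\perp b$, the sets of punctures enclosed by $a$ and $b$ are nested or disjoint. A *split pair* is an ordered pair $(a,b)$ of distinct $2$-curves with $a\perp b$.

For a $2$-curve $a$, let $\sigma_a$ be the positive half-twist supported in the disk bounded by $a$. It fixes every curve $b\perp a$, and $g\sigma_ag^{-1}=\sigma_{g(a)}$ for all $g\in\mathbf B_n$.

Let $C_{i,j}$ be the round curve enclosing the punctures $i,\dots,j$, and let $a_i=C_{i,i+1}$. Then $\sigma_{a_i}=\sigma_i$, and the geometric form of the braid relation is
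$$
\sigma_i\sigma_j(a_i)=a_j\qquad\text{for }|i-j|=1. \tag{1}
$$
A *chain* is the image of $(a_1,\dots,a_{n-1})$ under a braid.

**Lemma 1.1.**

(a) *$G$ acts transitively on the $k$-curves for each $k$, and on the split pairs.*

(b) *A braid fixing every member of some chain is central.*

(c) *For any curves $a\ne b$, there is a curve $c$ with $c\perp a$ and $c\not\perp b$.*

*Proof.* (a) By the change of coordinates principle [4, §1.3], any $k$-curve is the image of $C_{1,k}$, and any split pair is the image of $(a_1,a_3)$, under some braid $g$. Since $\sigma_1$ fixes $C_{1,k}$, $a_1$ and $a_3$, we may replace $g$ by $g\sigma_1^{-e(g)}\in G$.

(b) Such a braid commutes with the half-twists about the members of the chain, and these generate $\mathbf B_n$.

(c) If $a\not\perp b$, take $c=a$. Otherwise, after a change of coordinates, $(a,b)$ is either $(C_{1,k},C_{1,l})$ with $k\ne l$, or $(C_{1,k},C_{k+1,l})$. Take $c=C_{l,l+1}$ in the first case and $c=C_{1,k+1}$ in the second. $\square$

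Let $(a,b)$ be a split pair. Shrinking the disks bounded by $a$ and $b$ to punctures defines the usual *tubular braid* homomorphism
$$
\pi:\big\{g\in\mathbf B_n\ \big|\ g(\{a,b\})=\{a,b\}\big\}\to\mathbf B_{n-2},\qquad \ker\pi=\langle\sigma_a,\sigma_b\rangle . \tag{2}
$$
Its kernel is as stated because a braid with trivial tubular braid is the product of the two $2$-string braids inside the tubes; see [4, §3.6] or [5, §5].

### 1.3. Dehn twists

Let $T_a$ be the Dehn twist about a curve $a$. We have $gT_ag^{-1}=T_{g(a)}$, and $T_a=\sigma_a^2$ when $a$ is a $2$-curve.

**Proposition 1.2** ([4, Proposition 3.2 and Lemma 3.17]).

(a) *For $m\ne0$, we have $T_a^m(b)=b$ if and only if $a\perp b$.*

(b) *A product of nonzero powers of Dehn twists about distinct, pairwise disjoint curves determines these curves and the exponent of each of them.*

In place of $T_a$, which is not in $G$, we use
$$
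\tau_a=T_a^{\,n(n-1)}\Delta^{-2e(T_a)}\in G .
$$
By Proposition 1.2, for $g\in\mathbf B_n$ and $m\neq0$ we have
$$
\tau_a^m(b)=b\iff a\perp b, \tag{3}
$$
$$
g\tau_a=\tau_ag\iff g(a)=a. \tag{4}
$$

### 1.4. Centralizers

We need just one consequence of Nielsen–Thurston theory.

**Proposition 1.3.** *Let $K$ be a non-abelian subgroup of $G$ with nontrivial center. Then some curve has a finite $K$-orbit.*

*Proof.* Let $1\ne x\in Z(K)$. A nonzero power of $x$ is a nontrivial element of $G$, so it is not central in $\mathbf B_n$. Thus $x$ is not periodic. It is not pseudo-Anosov either, because the centralizer of a pseudo-Anosov braid is abelian [5, Proposition 4.1]. So $x$ is reducible and non-periodic. The canonical reduction system of such a braid is a finite nonempty set of curves, invariant under all braids commuting with it; see [1], [7, Ch. 7] or [5, §2]. In particular, this set is invariant under $K$. $\square$

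## 2. Stabilizers of curves

Let $G_a$ be the stabilizer of a curve $a$ in $G$. By (4), it is the centralizer of $\tau_a$ in $G$. For a subgroup $K\subset G$, the relation $K\preccurlyeq G_a$ means that the $K$-orbit of $a$ is finite.

**Lemma 2.1.** *Let $a$ and $b$ be curves.*

(a) *If $G_a\preccurlyeq G_b$, then $a=b$.*

(b) *$a\perp b$ if and only if $Z(G_a)\subset G_b$.*

(c) *$G_a$ is non-abelian and has nontrivial center.*

*Proof.* (a) If $a\ne b$, choose $c$ as in Lemma 1.1(c). By (3), $\tau_c$ belongs to $G_a$ and the curves $\tau_c^m(b)$, $m\in\mathbb Z$, are pairwise distinct.

(b) If $a\perp b$, then $\tau_b\in G_a$. Hence $Z(G_a)$ commutes with $\tau_b$ and so lies in $G_b$. Conversely, if $Z(G_a)\subset G_b$, then $\tau_a$ fixes $b$, and $a\perp b$ by (3).

(c) Since $n\ge4$, there is a curve $c\ne a$ with $c\perp a$. The group $G_c$ contains $Z(G_a)$ by (b), but does not contain $G_a$ by (a). Thus $G_a$ is non-abelian. Its central element $\tau_a$ is nontrivial, since otherwise $G_a=G\supset G_c$, contrary to (a). $\square$

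We now fix $\varphi\in\operatorname{Aut}(G)$.

**Lemma 2.2.** *For every curve $a$ there is a unique curve $a^*$ with $\varphi(G_a)=G_{a^*}$. The map $a\mapsto a^*$ is a permutation of the set of curves, and*
$$
h(a)^*=\varphi(h)(a^*)\quad\text{for }h\in G,\qquad\qquad a\perp b\iff a^*\perp b^*. \tag{5}
$$

*Proof.* By Lemma 2.1(c), Proposition 1.3 applies to the image of any curve stabilizer under $\varphi$ or $\varphi^{-1}$. Applying it to $\varphi(G_a)$ we get a curve $b$, and applying it to $\varphi^{-1}(G_b)$ we get a curve $c$, such that
$$
\varphi(G_a)\preccurlyeq G_b\preccurlyeq\varphi(G_c).
$$
Then $G_a\preccurlyeq G_c$, so $c=a$ by Lemma 2.1(a).

For any $y\in\varphi(G_a)$, the curve $y(b)$ lies in the finite $\varphi(G_a)$-orbit of $b$. Therefore $G_b\preccurlyeq\varphi(G_a)\preccurlyeq G_{y(b)}$, and $y(b)=b$ by Lemma 2.1(a). This proves $\varphi(G_a)\subset G_b$. Exchanging the roles of $(\varphi,a)$ and $(\varphi^{-1},b)$ gives the opposite inclusion. So we may put $a^*=b$.

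Uniqueness follows from Lemma 2.1(a), and the same construction for $\varphi^{-1}$ gives the inverse map. The first part of (5) follows from $G_{h(a)}=hG_ah^{-1}$, and the second from Lemma 2.1(b). $\square$

**Lemma 2.3.** *The map $a\mapsto a^*$ permutes the $2$-curves.*

*Proof.* By (5), it maps $G$-orbits onto $G$-orbits. So, by Lemma 1.1(a), it maps the set of $2$-curves onto the set of $k$-curves for some $k$. Then $a_1^*,a_3^*,a_5^*,\dots$ are $\lfloor n/2\rfloor$ distinct, pairwise disjoint $k$-curves. Two distinct $k$-curves cannot be nested, whence $k\lfloor n/2\rfloor\le n$. For $n\ge4$ this forces $k=2$. $\square$

## 3. Proof of Theorem 1

### 3.1. The image of $\sigma_1\sigma_3^{-1}$

**Lemma 3.1.** *There is $\varepsilon\in\{1,-1\}$ such that $\varphi(\sigma_a\sigma_b^{-1})=(\sigma_{a^*}\sigma_{b^*}^{-1})^{\varepsilon}$ for every split pair $(a,b)$.*

*Proof.* Put $x=\sigma_a\sigma_b^{-1}$ and $y=\varphi(x)$. By Lemma 1.1(a), some $h\in G$ exchanges $a$ and $b$, and then $hxh^{-1}=x^{-1}$. Moreover, $x$ fixes every curve disjoint from both $a$ and $b$, including $a$ and $b$ themselves. By Lemmas 2.2 and 2.3, $(a^*,b^*)$ is a split pair, $\varphi(h)$ exchanges its members, and $y$ fixes every curve disjoint from both of them.

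Let $\pi$ be the homomorphism (2) for $(a^*,b^*)$. Each curve in the disk with $n-2$ punctures comes from a curve disjoint from $a^*$ and $b^*$, so it is fixed by $\pi(y)$. Hence $\pi(y)$ commutes with the standard generators of $\mathbf B_{n-2}$ (for $\mathbf B_2\cong\mathbb Z$ this is automatic). Thus $\pi(y)$ is central. On the other hand, $\pi(\varphi(h))$ conjugates it to its inverse. So $\pi(y)^2=1$, and therefore $\pi(y)=1$.

Now (2) and $e(y)=0$ give $y=(\sigma_{a^*}\sigma_{b^*}^{-1})^{\varepsilon}$ for some integer $\varepsilon$. In the same way $\varphi^{-1}(\sigma_{a^*}\sigma_{b^*}^{-1})=x^{\varepsilon'}$ for some integer $\varepsilon'$. Hence $x=x^{\varepsilon\varepsilon'}$, and $\varepsilon=\pm1$. By (5) and the transitivity of $G$ on split pairs, $\varepsilon$ does not depend on $(a,b)$. $\square$

### 3.2. Arbitrary pairs of half-twists

For a $2$-curve $a$, put $\rho_a=\sigma_{a^*}^{\varepsilon}$. For $2$-curves $a$ and $b$, we write
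$$
a\approx b\qquad\text{if}\qquad\varphi(\sigma_a\sigma_b^{-1})=\rho_a\rho_b^{-1}.
$$
This is an equivalence relation because $\varphi$ is a homomorphism. By Lemma 3.1, the members of a split pair are equivalent. We shall prove that there is only one class.

**Lemma 3.2.** *If $h\in G$ and $a\approx h(a)$, then $\varphi(\sigma_ah\sigma_a^{-1})=\rho_a\,\varphi(h)\,\rho_a^{-1}$.*

*Proof.* By (5) we have $\rho_{h(a)}=\varphi(h)\rho_a\varphi(h)^{-1}$. Hence
$$
\varphi(\sigma_ah\sigma_a^{-1})=\varphi(\sigma_a\sigma_{h(a)}^{-1}\,h)=\rho_a\rho_{h(a)}^{-1}\,\varphi(h)=\rho_a\,\varphi(h)\,\rho_a^{-1}.\qquad\square
$$

**Lemma 3.3.** *If $a$ and $b$ are members of one chain, then $\sigma_a(b)^*=\rho_a(b^*)$.*

*Proof.* If $a\perp b$, both sides equal $b^*$. Otherwise $a$ and $b$ are neighbours in the chain, so $a=g(a_2)$ and $b=g(a_1)$ for some braid $g$. Put $c=g(a_3)$ and $h=\sigma_b\sigma_c^{-1}$.

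By (1), the braid $\sigma_2\sigma_3$ takes the pair $\big(a_2,\ \sigma_3^{-1}\sigma_1(a_2)\big)$ to $(a_3,a_1)$. Hence this pair is split, and so is its image $(a,h(a))$ under $g$. Thus Lemma 3.2 applies to $a$ and $h$, and it gives
$$
\varphi\big(\sigma_{\sigma_a(b)}\,\sigma_{\sigma_a(c)}^{-1}\big)=\rho_a\,\varphi(\sigma_b\sigma_c^{-1})\,\rho_a^{-1}.
$$
By Lemma 3.1, each side has the form $\sigma_p^{\varepsilon}\sigma_q^{-\varepsilon}$ for a split pair $(p,q)$. On the left $p=\sigma_a(b)^*$, and on the right $p=\rho_a(b^*)$. The square of such an element is $T_p^{\varepsilon}T_q^{-\varepsilon}$, which determines $p$ by Proposition 1.2(b). $\square$

**Lemma 3.4.** *We have $a\approx b$ for all $2$-curves $a$ and $b$.*

*Proof.* First let $a$ and $b$ be members of one chain. The braid $\rho_a^{-1}\varphi(\sigma_a\sigma_b^{-1})\rho_b$ has exponent sum zero, so it equals $\varphi(x)$ for some $x\in G$. Let $c$ be any member of the chain. By Lemma 3.3 and (5), the three factors of $\varphi(x)$ act as follows:
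$$
c^*\ \xrightarrow{\ \rho_b\ }\ \sigma_b(c)^*\ \xrightarrow{\ \varphi(\sigma_a\sigma_b^{-1})\ }\ \sigma_a(c)^*\ \xrightarrow{\ \rho_a^{-1}\ }\ c^*.
$$
Thus $x(c)^*=\varphi(x)(c^*)=c^*$, that is, $x(c)=c$. By Lemma 1.1(b), $x\in G\cap Z(\mathbf B_n)=\{1\}$. This means that $a\approx b$.

Now let $g\in\mathbf B_n$ and $g'=g\sigma_i^{\pm1}$. By the case just treated,
$$
g(a_1)\approx g(a_i)=g'(a_i)\approx g'(a_1).
$$
Induction on the word length gives $g(a_1)\approx a_1$ for every braid $g$, and every $2$-curve has the form $g(a_1)$. $\square$

**Remark 3.5.** For $n\ge5$ one can skip Lemma 3.3 and the first paragraph of the last proof. Indeed, the split pairs $(a_1,a_j)$, $j\ge3$, and $(a_2,a_4)$ already link all members of the standard chain, and their images do so for any other chain.

### 3.3. Completion of the proof

*Existence of the extension.* Fix a $2$-curve $a$. Since $e(\sigma_a)=1$ and $e(\rho_a)=\pm1$, we have
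$$
\mathbf B_n=G\rtimes\langle\sigma_a\rangle=G\rtimes\langle\rho_a\rangle .
$$
By Lemmas 3.2 and 3.4, $\varphi(\sigma_ah\sigma_a^{-1})=\rho_a\varphi(h)\rho_a^{-1}$ for all $h\in G$. Therefore the formula
$$
\Phi(h\sigma_a^m)=\varphi(h)\rho_a^m,\qquad h\in G,\quad m\in\mathbb Z,
$$
defines an automorphism of $\mathbf B_n$ extending $\varphi$.

*Uniqueness.* Let $\Psi\in\operatorname{Aut}(\mathbf B_n)$ be the identity on $G$, and write $\Psi(\sigma_1)=\sigma_1u$. For $h\in G$ we have
$$
\sigma_1h\sigma_1^{-1}=\Psi(\sigma_1h\sigma_1^{-1})=\sigma_1uhu^{-1}\sigma_1^{-1},
$$
so $u$ commutes with $G$. By (4) it fixes every curve, and by Lemma 1.1(b) it equals $\Delta^{2m}$ for some $m$. Since $\Psi$ induces an automorphism of $\mathbf B_n/G\cong\mathbb Z$, we get
$$
1+mn(n-1)=e(\Psi(\sigma_1))=\pm1,
$$
whence $m=0$. Thus $\Psi$ fixes $\sigma_1$ as well as $G$, and $\Psi=\operatorname{id}$. Theorem 1 is proved. $\square$

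*Proof of Corollary 2.* For any $2$-curve $a$, the group $\mathbf P_n$ is the normal closure of $\sigma_a^2$ in $\mathbf B_n$. The extension $\Phi$ of $\varphi$ takes $\sigma_a^2$ to $\sigma_{a^*}^{\pm2}$, so it preserves $\mathbf P_n$. $\square$

**Remark 3.6.** The assumption $n\ge4$ is necessary. The group $\mathbf B'_3$ is free of rank two [6], and not all of its automorphisms extend to $\mathbf B_3$; see [13]. Our argument stops at Lemma 2.1(c), because the stabilizers of curves in $\mathbf B'_3$ are cyclic.
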